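# The proximal sampler under a log-Sobolev inequality: a proof without flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chewi, Salim and Wibisono proved that the proximal sampler converges geometrically, in relative entropy and in every Rényi divergence, when the target satisfies a log-Sobolev inequality. Their proof follows two measures along the heat flow and its time reversal. We give a short proof from first principles in which neither appears. We differentiate one mixed $L^r(L^s)$ norm in its two exponents. Both derivatives are relative entropies, and the same Fisher information bounds one from above and the other from below.

## 1. The theorem and its known proofs

Let $\pi$ be a probability measure on $\mathbb R^d$, let $\eta>0$, and write $\gamma_x=\mathcal N(x,\eta I)$. Let $X\sim\pi$ and $Y\mid X\sim\gamma_X$, and let $\nu$ be the law of $Y$. The *proximal sampler* of Lee, Shen and Tian [LST] is the Gibbs sampler for this pair. From $x_k$ it draws $y_k\sim\gamma_{x_k}$, and then draws $x_{k+1}$ from the law of $X$ given $Y=y_k$. Let $\rho_k$ be the law of $x_k$.

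For probability measures $\mu=h\lambda$ and $\lambda$, and for $q>1$, put

$$
H(\mu|\lambda)=R_1(\mu|\lambda)=\int h\log h\,d\lambda,
\qquad
R_q(\mu|\lambda)=\frac q{q-1}\log\|h\|_{L^q(\lambda)} .
$$

Both are $+\infty$ if $\mu\not\ll\lambda$. By Jensen's inequality, $R_q$ is nondecreasing in $q$. The measure $\pi$ satisfies the log-Sobolev inequality with constant $\alpha>0$ if

$$
H(\mu|\pi)\le\frac1{2\alpha}\int\Big|\nabla\log\frac{d\mu}{d\pi}\Big|^2d\mu
\tag{LSI}
$$

for every $\mu$ with a smooth positive density with respect to $\pi$.

**Theorem** (Chen, Chewi, Salim and Wibisono [CCSW, Theorem 3]). *Assume (LSI). For every $\eta>0$, every initial law $\rho_0$, every $k\ge0$ and every $q\ge1$,*

$$
R_q(\rho_k|\pi)\le\frac{R_q(\rho_0|\pi)}{(1+\alpha\eta)^{2k/q}} .
\tag{1}
$$

*In particular, $H(\rho_k|\pi)\le(1+\alpha\eta)^{-2k}H(\rho_0|\pi)$.*

We prove the stronger bound

$$
R_q(\rho_k|\pi)\le\frac{q}{q-1+c}\,R_p(\rho_0|\pi),
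\qquad c=(1+\alpha\eta)^{2k},\quad p=1+\frac{q-1}{c}.
\tag{2}
$$

It implies (1), because $p\le q$ and, by Bernoulli's inequality, $c^{1/q}\le 1+(c-1)/q$.

### Previous proofs

The proof in [CCSW] has four ingredients:

1. a dissipation identity for two measures evolving under the heat equation;
2. a representation of the second half-step as a time-reversed diffusion, with a second dissipation identity;
3. a log-Sobolev inequality for every $\pi*\mathcal N(0,tI)$, which rests on the Gaussian log-Sobolev inequality and stability under convolution;
4. a Rényi form of the log-Sobolev inequality [VW].

Chewi [Che] and Mitra and Wibisono [MW] merge the two dissipation identities into one. Klartag and Ordentlich [KO] justify the differentiation and integration by parts in ingredient 1. In the Poincaré setting, Dang and Liang [DL] derive the two flows from optimal control.

Kook and Vempala [KV] use the simultaneous heat flow to show that the first half-step is hypercontractive. Yuan, Guo and Chen [YGC, Lemma 23] state the resulting inequality for a full step. The shortest route to (1) that I can assemble from the literature is this hypercontractivity together with duality. It avoids the reversed diffusion, but still needs ingredients 1 and 3.

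### What is new

The contribution is the proof of hypercontractivity in Proposition 2, which uses none of the four ingredients. The resulting proof of the theorem has no stochastic calculus, heat equation or integration by parts. It does not use the Gaussian log-Sobolev inequality. The hypothesis (LSI) is applied once, to $\pi$ itself, and no regularity of $\pi$ is needed.

The hypercontractive inequality itself is known, as noted above, and (2) is a routine consequence of it. Section 3 credits the classical ideas behind the new proof.

Section 2 contains the whole proof. The appendix, which is not needed for it, treats the companion theorems of [CCSW], also without flows.

## 2. The proof

Define

$$
Qg(x)=\int g\,d\gamma_x=\mathbb E[g(Y)\mid X=x],
\qquad
Q^*h(y)=\mathbb E[h(X)\mid Y=y].
$$

For $g,h\ge0$,

$$
\int h\,Qg\,d\pi=\mathbb E[h(X)g(Y)]=\int g\,Q^*h\,d\nu .
\tag{3}
$$

Thus the first half-step sends $h\pi$ to $(Q^*h)\nu$, and the second sends $g\nu$ to $(Qg)\pi$.

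Call a measurable function *tame* if it lies between two positive constants. If $g$ is tame, then $Qg$ is tame and smooth, with bounded derivatives. For a probability measure $\lambda$, write $\lambda[g]=g\lambda/\int g\,d\lambda$. For tame $g$ and $s>0$, direct differentiation gives

$$
\frac d{ds}\log\|g\|_{L^s(\lambda)}
=\frac1s\int\log g\;d\lambda[g^s]-\frac1{s^2}\log\int g^s\,d\lambda
=\frac{H(\lambda[g^s]\,|\,\lambda)}{s^2}.
\tag{4}
$$

We need one fact about Gaussians.

**Lemma 1.** *For tame $g$ and every $x$,*

$$
H(\gamma_x[g]\,|\,\gamma_x)\ge\frac\eta2\,|\nabla\log Qg(x)|^2 .
$$

*Proof.* Let $m$ be the mean of $\gamma_x[g]$. Differentiating the Gaussian density in $x$ gives $\nabla\log Qg(x)=(m-x)/\eta$. The function $\log(d\gamma_m/d\gamma_x)$ is affine, so its integral against $\gamma_x[g]$ is its value at $m$, namely $|m-x|^2/(2\eta)$. Hence

$$
H(\gamma_x[g]\,|\,\gamma_x)=H(\gamma_x[g]\,|\,\gamma_m)+\frac{|m-x|^2}{2\eta}\ge\frac{|m-x|^2}{2\eta}.
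\qquad\blacksquare
$$

**Proposition 2.** *Assume (LSI). Let $p>1$ and $q-1=(1+\alpha\eta)(p-1)$. For all measurable $g,h\ge0$,*

$$
\|Qg\|_{L^q(\pi)}\le\|g\|_{L^p(\nu)}
\qquad\text{and}\qquad
\|Q^*h\|_{L^q(\nu)}\le\|h\|_{L^p(\pi)} .
$$

*Proof.* First let $g$ be tame. For $r,s>0$, set

$$
w_s(x)=\|g\|_{L^s(\gamma_x)},
\qquad
F(r,s)=\log\|w_s\|_{L^r(\pi)} .
$$

Then $F(q,1)=\log\|Qg\|_{L^q(\pi)}$ and $F(p,p)=\log\|g\|_{L^p(\nu)}$. We must show that $F(q,1)\le F(p,p)$.

The functions $\log w_s(x)$ and $\partial_s\log w_s(x)$ are continuous in $s$, and are bounded uniformly in $x$ for $s$ in compact subsets of $(0,\infty)$. So $F$ is $C^1$, and we may differentiate under the integral. Put

$$
\mu=\pi[w_s^r],\qquad I=\int|\nabla\log w_s|^2\,d\mu .
$$

By (4) and (LSI),

$$
\partial_rF=\frac{H(\mu|\pi)}{r^2}\le\frac{I}{2\alpha}.
$$

By (4) and Lemma 1 applied to $g^s$, for which $Q(g^s)=w_s^s$,

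$$
\partial_sF=\int\partial_s\log w_s\,d\mu
=\int\frac{H(\gamma_x[g^s]\,|\,\gamma_x)}{s^2}\,\mu(dx)\ge\frac{\eta I}2 .
$$

Therefore $\partial_sF\ge\alpha\eta\,\partial_rF$, and $s\mapsto F\big(q-\alpha\eta(s-1),\,s\big)$ is nondecreasing on $[1,p]$. Its values at the two endpoints are $F(q,1)$ and $F(p,p)$, as required.

For general $g\ge0$, apply the tame case to $\min(g,n)+1/n$ to get $\|Q\min(g,n)\|_{L^q(\pi)}\le\|g\|_{L^p(\nu)}+1/n$. Monotone convergence gives the first inequality.

The conjugate exponents satisfy $p'-1=(1+\alpha\eta)(q'-1)$, so the first inequality also holds with $(q',p')$ in place of $(p,q)$. By (3) and Hölder's inequality,

$$
\int g\,Q^*h\,d\nu\le\|h\|_{L^p(\pi)}\|Qg\|_{L^{p'}(\pi)}\le\|h\|_{L^p(\pi)}\|g\|_{L^{q'}(\nu)} .
$$

Taking the supremum over $g\ge0$ with $\|g\|_{L^{q'}(\nu)}\le1$ gives the second inequality. $\blacksquare$

**Proof of (2), and hence of the theorem.** We may assume $\rho_0=h_0\pi$, since otherwise the right side is infinite. Then $\rho_k=h_k\pi$ with $h_k=(QQ^*)^kh_0$.

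Let $q>1$, and take $c,p$ as in (2). Applying Proposition 2 to each of the $2k$ half-steps gives $\|h_k\|_{L^q(\pi)}\le\|h_0\|_{L^p(\pi)}$. Taking logarithms,

$$
R_q(\rho_k|\pi)\le\frac q{q-1}\cdot\frac{p-1}p\,R_p(\rho_0|\pi)=\frac q{q-1+c}\,R_p(\rho_0|\pi).
$$

If $h_0$ is bounded, so is $h_k$, and letting $q\downarrow1$ gives the case $q=1$. For unbounded $h_0$, apply this to the normalization of $\min(h_0,n)$ and let $n\to\infty$. The normalizing constants tend to $1$, and $(QQ^*)^k\min(h_0,n)\uparrow h_k$. Both entropies converge, by monotone convergence for the positive part of $t\log t$ and bounded convergence for its negative part. $\blacksquare$

## 3. Remarks

**Sharpness.** Let $\pi=\mathcal N(0,I/\alpha)$ and $\rho_0=\mathcal N(m,I/\alpha)$. Then $\rho_k=\mathcal N(m/\sqrt c,\,I/\alpha)$, and both sides of (2) equal $q\alpha|m|^2/(2c)$. So (2) is an equality for every $q$, $k$ and $\eta$.

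**Sources of the ideas.** Differentiating a norm in its exponent goes back to Gross [Gro] and to Herbst's argument. Lemma 1 is the classical reverse log-Sobolev inequality for the Gaussian kernel. We use it in the form

$$
\partial_s\log w_s\ge\tfrac\eta2|\nabla\log w_s|^2,
$$

which also underlies the usual derivation of Wang's Harnack inequality from it; see [BaGL, BE]. Combining a Hamilton–Jacobi relation with (LSI) is the idea of Bobkov, Gentil and Ledoux [BoGL], who applied it to the Hopf–Lax semigroup.

The observation here is that the inner exponent $s$ can play the role of time. The measures $\pi$ and $\gamma_x$ then stay fixed, which is why no integration by parts and no inequality for $\pi*\mathcal N(0,tI)$ is needed. To my knowledge this argument has not appeared before.

## Appendix. The companion theorems

Theorems 2, 4 and 5 of [CCSW] replace (LSI) by other hypotheses. We recover Theorems 2 and 5 and the $\chi^2$ bound of Theorem 4, with the same or better constants. We recover the Rényi bound of Theorem 4 only with a worse absolute constant.

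### A. Poincaré inequality

**Claim.** *If $\alpha\operatorname{Var}_\pi\psi\le\int|\nabla\psi|^2d\pi$ for all smooth bounded $\psi$, then*

$$
\chi^2(\rho_k|\pi)\le(1+\alpha\eta)^{-2k}\chi^2(\rho_0|\pi).
$$

*Proof.* For bounded $g$ we have $\eta\nabla Qg(x)=\operatorname{Cov}(Y,g(Y)\mid X=x)$. By Cauchy–Schwarz in each direction, $\eta|\nabla Qg(x)|^2\le\operatorname{Var}_{\gamma_x}g$. Hence

$$
\operatorname{Var}_\nu g=\operatorname{Var}_\pi Qg+\int\operatorname{Var}_{\gamma_x}g\;\pi(dx)\ge(1+\alpha\eta)\operatorname{Var}_\pi Qg .
$$

So $Q$ has norm at most $(1+\alpha\eta)^{-1/2}$ between the mean-zero subspaces of $L^2(\nu)$ and $L^2(\pi)$. The same holds for its adjoint $Q^*$. Apply this to $h_0-1$. $\blacksquare$

### B. Latała–Oleszkiewicz inequality

Let $r\in[1,2)$ and $a=2-2/r$. Assume that, for smooth bounded $\psi\ge0$ and $p\in(1,2)$,

$$
\|\psi\|_{L^2(\pi)}^2-\|\psi\|_{L^p(\pi)}^2\le\frac{(2-p)^a}{\alpha}\int|\nabla\psi|^2d\pi .
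\tag{5}
$$

By continuity (5) also holds at $p=1$. Put $\phi(t)=\min(t,t^a)$ and $\Psi(R)=\int_1^R dt/\phi(t)$. Thus $\Psi(R)=\log R$ for $R\le1$, and $\Psi(R)=(R^{1-a}-1)/(1-a)$ for $R\ge1$.

**Claim.** *For $q\ge2$,*

$$
\Psi\big(R_q(\rho_k|\pi)\big)\le\Psi\big(R_q(\rho_0|\pi)\big)-\frac{k\log(1+\alpha\eta)}{8q}.
$$

Inverting $\Psi$ gives [CCSW, Theorem 5] with $8$ in place of $68$. The case $a=0$ gives the Rényi bound of their Theorem 4 with $1/8$ in place of $2$.

*Proof.* By Jensen's inequality, neither half-step increases $R_q$. It suffices to obtain the stated decrease from the second half-step. By approximation in $L^q(\nu)$, we may assume that its input is $g\nu$ with $g$ a tame probability density. Put

$$
R=R_q(g\nu|\nu),\qquad R'=R_q((Qg)\pi|\pi),\qquad L=q\big(\Psi(R)-\Psi(R')\big)\ge0,
$$

where we may assume $R'>0$. We must show that $\alpha\eta\le e^{8L}-1$.

Let $m=\min(q,2+L)$ and $G=g^{q/m}/\int g^{q/m}d\nu$, and put

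$$
S=R_m(G\nu|\nu),\qquad S'=R_m((QG)\pi|\pi).
$$

*Step 1: pass from order $q$ to order $m$.* Since $\phi$ is nondecreasing and $\phi(t)\le t$, we have $q(R-R')\le L\phi(R)$ and $R'\ge e^{-L}R$.

Monotonicity in the Rényi order gives $\log\int g^{q/m}d\nu\le(q/m-1)R$, and hence $S\ge R$. Since $Q(g^{q/m})\ge(Qg)^{q/m}$,

$$
S-S'\le\frac{q-1}{m-1}(R-R')\le\frac{L\phi(R)}{m-1}.
\tag{6}
$$

If $m=q$, then $S'=R'$. If $m=2+L$, then (6) gives $S'\ge R/(1+L)$. In both cases $S'\ge e^{-L}R$, so

$$
\phi(S')\ge e^{-L}\phi(R).
\tag{7}
$$

*Step 2: the decrease at order $m$.* By Jensen's inequality and Lemma 1,

$$
\frac{Q(G^m)}{(QG)^m}(x)\ge e^{(m-1)H(\gamma_x[G]|\gamma_x)}\ge e^{(m-1)\frac\eta2|\nabla\log QG(x)|^2}.
$$

Let $\psi$ be $(QG)^{m/2}$ normalized in $L^2(\pi)$. The left side has integral $e^{(m-1)(S-S')}$ against $\psi^2\pi$. Jensen's inequality therefore gives

$$
S-S'\ge\frac{2\eta}{m^2}\int|\nabla\psi|^2d\pi .
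$$

Take $\theta=\min(1,1/S')$ and $p=2/(1+\theta)$. Monotonicity between the orders $mp/2$ and $m$ gives $\|\psi\|_{L^p(\pi)}^2\le e^{-\theta S'}\le1-\theta S'/2$. Also $(2-p)^a\le2\theta^a$. By (5),

$$
\int|\nabla\psi|^2d\pi\ge\frac\alpha4\,\theta^{1-a}S'=\frac\alpha4\,\phi(S').
$$

Thus

$$
S-S'\ge\frac{\alpha\eta}{2m^2}\,\phi(S').
\tag{8}
$$

Combining (6), (7) and (8),

$$
\alpha\eta\le\frac{2m^2}{m-1}Le^L\le4(2+L)Le^L\le8Le^{4L}\le e^{8L}-1 .
\qquad\blacksquare
$$

### C. Log-concave targets

This is the shifted composition argument of Altschuler and Chewi [AC] in dual form; see [Ped] for its use with the proximal sampler. No novelty is claimed for it.

We quote Talagrand's inequality [OV, BL]: if $\lambda\propto e^{-V}$ and $V-|\cdot|^2/(2\eta)$ is convex, then $W_2^2(\mu,\lambda)\le2\eta H(\mu|\lambda)$. We also use the variational formula

$$
H(\mu|\lambda)=\sup_{g\text{ tame}}\Big\{\int\log g\,d\mu-\log\int g\,d\lambda\Big\}.
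$$

**Claim.** *If $\pi\propto e^{-f}$ with $f$ convex, then $H(\rho_k|\pi)\le W_2^2(\rho_0,\pi)/(2k\eta)$ for $k\ge1$.*

*Proof.* Let $\pi_y$ be the law of $X$ given $Y=y$, let $m_y$ be its mean, and put $W=W_2(\pi_y,\pi_{y'})$. Talagrand's inequality in both directions gives

$$
W^2\le\eta\big(H(\pi_y|\pi_{y'})+H(\pi_{y'}|\pi_y)\big)=\langle y-y',m_y-m_{y'}\rangle\le|y-y'|\,W .
$$

So $W\le|y-y'|$.

For bounded $u$ and tame $g$, call $(u,g)$ *$t$-good* if

$$
u(x)\le\log g(x')+\frac{|x-x'|^2}{2t}\qquad\text{for all }x,x'.
$$

Since $H(\gamma_x|\gamma_{x'})=|x-x'|^2/(2\eta)$, the variational formula shows that $(Q\log g,Qg)$ is $\eta$-good.

Suppose $(u,g)$ is $t$-good. Then $(Q^*u,Q^*g)$ is $t$-good, by an optimal coupling of $\pi_y$ and $\pi_{y'}$ and Jensen's inequality. Also $(Qu,Qg)$ is $(t+\eta)$-good, as one sees by minimizing over $z$ in

$$
Qu(x)\le Q\log g(z)+\frac{|x-z|^2}{2t}\le\log Qg(x')+\frac{|z-x'|^2}{2\eta}+\frac{|x-z|^2}{2t}.
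$$

Let $P=QQ^*$, the transition operator of the sampler. Since $P\log g\le Q\log Q^*g$, the pair $(P\log g,Pg)$ is $\eta$-good. By induction, $(P^k\log g,P^kg)$ is $k\eta$-good. Integrating against an optimal coupling of $\rho_0$ and $\pi$, and using Jensen's inequality and the invariance of $\pi$,

$$
\int\log g\,d\rho_k\le\log\int g\,d\pi+\frac{W_2^2(\rho_0,\pi)}{2k\eta}.
$$

Take the supremum over $g$. $\blacksquare$

## References

- [AC] J. Altschuler, S. Chewi. *Shifted composition I: Harnack and reverse transport inequalities.* arXiv:2311.14520.
- [BaGL] D. Bakry, I. Gentil, M. Ledoux. *On Harnack inequalities and optimal transportation.* arXiv:1210.4650.
- [BE] F. Baudoin, N. Eldredge. *Transportation inequalities for Markov kernels and their applications.* arXiv:2004.02050.
- [BoGL] S. Bobkov, I. Gentil, M. Ledoux. *Hypercontractivity of Hamilton–Jacobi equations.* J. Math. Pures Appl. 80 (2001).
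- [BL] S. Bobkov, M. Ledoux. *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities.* Geom. Funct. Anal. 10 (2000).
- [CCSW] Y. Chen, S. Chewi, A. Salim, A. Wibisono. *Improved analysis for a proximal algorithm for sampling.* COLT 2022; arXiv:2202.06386.
- [Che] S. Chewi. *Log-Concave Sampling.* Book draft, Chapter 8.
- [DL] T. Dang, J. Liang. *Constrained and composite sampling via proximal sampler.* arXiv:2602.14478.
- [Gro] L. Gross. *Logarithmic Sobolev inequalities.* Amer. J. Math. 97 (1975).
- [KO] B. Klartag, O. Ordentlich. *The strong data processing inequality under the heat flow.* arXiv:2406.03427.
- [KV] Y. Kook, S. Vempala. *Zeroth-order logconcave sampling.* arXiv:2507.18021.
- [LST] Y. T. Lee, R. Shen, K. Tian. *Structured logconcave sampling with a restricted Gaussian oracle.* COLT 2021.
- [MW] S. Mitra, A. Wibisono. *Fast convergence of Φ-divergence along the unadjusted Langevin algorithm and proximal sampler.* arXiv:2410.10699.
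- [OV] F. Otto, C. Villani. *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality.* J. Funct. Anal. 173 (2000).
- [Ped] F. Pedrotti. *Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature.* arXiv:2601.13259.
- [VW] S. Vempala, A. Wibisono. *Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices.* NeurIPS 2019.
- [YGC] B. Yuan, W. Guo, Y. Chen. *Reflected proximal dynamics for accelerated high-accuracy log-concave sampling and beyond.* arXiv:2610.16248.
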